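# Seriation of graphs close to Robinson graphons in cut-norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric matrix is Robinsonian if its rows and columns can be ordered so that the entries decrease away from the diagonal. We show that such an ordering can be found efficiently in the presence of arbitrary errors that are small in cut-norm. Given any symmetric $n\times n$ matrix $A$, we compute in randomized polynomial time a Robinsonian matrix whose cut-norm distance from $A$ is within a polylogarithmic factor of the minimum. The computed ordering serves every Robinsonian matrix $R$ at once: $R$ becomes Robinson in that ordering after changes of total size $\mathrm{polylog}(n)\,\|A-R\|_\Box$. A factor $\log n$ is necessary in this last statement. For graphs we obtain a bound independent of $n$: an unlabeled graph at normalized cut distance $\varepsilon$ from a Robinsonian matrix can be labeled, in time $n\cdot\mathrm{poly}(1/\varepsilon)$, with error $\varepsilon\,\mathrm{polylog}(1/\varepsilon)$.

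*Keywords:* graphon, Robinson, seriation, cut-norm. *MSC 2020:* 05C50, 05C62, 68W25.

## 1. Introduction

Networks whose vertices lie on a hidden line, with nearby vertices more likely to be linked, are modeled by *Robinson graphons*. These are the graphons satisfying $w(x,z)\le\min\{w(x,y),w(y,z)\}$ for $x\le y\le z$. Chuangpishit et al. [7] introduced a function $\Gamma$ that measures the failure of this inequality. Ghandehari and Janssen [9] proved that every graphon $w$ is within $14\,\Gamma(w)^{1/7}$ of a Robinson graphon in cut-norm. They deduced that a convergent graph sequence has a Robinson limit exactly when its graphs admit labelings along which $\Gamma$ tends to zero.

To apply this theory to an observed network, one must first find the labeling. This is the *graph seriation* problem, which is raised in the concluding section of [9]. The difficulty lies in the nature of the errors. A graph and its model may differ by a constant in every entry, and agree only after summation over rectangles. In this paper we solve the problem up to polylogarithmic factors, with no assumption on the model or on the errors.

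Let $V=\{1,\dots,n\}$, $n\ge2$. For an ordering $\sigma$ of $V$, let $\mathcal R_\sigma$ be the convex cone of real symmetric matrices $R$ with
$$R_{uv}\le\min\{R_{uw},R_{wv}\}\qquad\text{whenever }u\le_\sigma w\le_\sigma v .$$
A matrix is *Robinsonian* if it belongs to some $\mathcal R_\sigma$. We use the unnormalized norms
$$\|E\|_\Box=\max_{S,T\subseteq V}\Big|\sum_{u\in S,\,v\in T}E_{uv}\Big|,\qquad \|E\|_1=\sum_{u,v}|E_{uv}|,$$
and we measure how well an ordering suits a matrix $Q$ by
$$\operatorname{err}(Q,\sigma)=\min\{\|Q-R\|_1:\ R\in\mathcal R_\sigma\}.$$
Throughout, $C$ denotes an absolute constant whose value may change between occurrences.

### 1.1. Contribution of this paper

#### I. Seriation in cut-norm

Our main result is the following.

**Theorem 1.1.** *There is a randomized algorithm with expected polynomial running time which, given a symmetric rational $n\times n$ matrix $A$, returns an ordering $\sigma$ and a matrix $\widehat R\in\mathcal R_\sigma$. With probability at least $1-2^{-n}$, the following hold for all Robinsonian matrices $R$ simultaneously:*

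*(i) $\|A-\widehat R\|_\Box\le C\log^{10}n\cdot\|A-R\|_\Box$;*

*(ii) $\operatorname{err}(R,\sigma)\le C\log^{11}n\cdot\|A-R\|_\Box$.*

Part (i) approximates the nearest Robinsonian matrix in cut-norm. Part (ii) says that the ordering is also correct for the unobserved model, and in the much stronger $\ell^1$-norm.

Since there is no additive error term, the theorem applies to sparse graphs. It also tolerates dependent and adversarial errors.

**Corollary 1.2.** *Let $P$ be a Robinsonian matrix with entries in $[0,1]$ and $\|P\|_1=Dn$, where $D\ge1$. Sample a graph with independent edges of probabilities $P_{uv}$, and let an adversary add or delete at most $\alpha Dn$ edges. With probability $1-e^{-\Omega(n)}$, the ordering computed from the resulting graph satisfies*
$$\operatorname{err}(P,\sigma)\le C\log^{11}n\,\big(D^{-1/2}+\alpha\big)\,\|P\|_1 .$$

#### II. Labeling of large graphs

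In the setting of graph limits one wants a bound that does not depend on $n$.

**Theorem 1.3.** *Given the adjacency matrix $A$ of a graph and $\gamma\in(0,\frac12)$, one can compute in expected time $n\cdot\mathrm{poly}(1/\gamma)$ a random ordering $\sigma$ such that every Robinsonian $R$ with entries in $[0,1]$ satisfies*
$$\frac{\mathbb E\operatorname{err}(R,\sigma)}{n^2}\le C\log^{11}(1/\gamma)\,\frac{\|A-R\|_\Box}{n^2}+\gamma .$$

In particular, suppose that some labeling places a graph within $\varepsilon n^2$ of such a Robinson matrix in cut-norm. Taking $\gamma=\varepsilon$, we find a labeling which places it within $O(\varepsilon\log^{11}(1/\varepsilon))\,n^2$ in expectation.

#### III. A logarithmic loss is necessary

The factor in Theorem 1.1(ii) cannot be made constant, even with unlimited running time.

**Theorem 1.4.** *For every $n=4^k$ there are Robinsonian matrices $R,R'$ with $\|R-R'\|_\Box\le n$ such that every ordering $\sigma$ satisfies*
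$$\operatorname{err}(R,\sigma)+\operatorname{err}(R',\sigma)\ge \tfrac1{32}\,n\log_2 n .$$

### 1.2. Related results

Robinsonian matrices can be recognized and ordered in polynomial time [18]. For data with errors, Chepoi and Seston [6] gave a 16-approximation in the maximum norm, and hardness results for $\ell^p$ fitting appear in [3]. In cut-norm, the stability theorem of [9] was strengthened and extended to $L^p$-graphons by Ghandehari and Mishura [10]. Both papers work with a given labeling. We know of no earlier multiplicative guarantee in cut-norm when the labeling is unknown.

Statistical seriation algorithms, such as those in [4, 12, 13, 14, 17], assume independent noise together with conditions on the model, for example Toeplitz structure, Lipschitz-type bounds or prescribed boundary decay. Under such conditions, several of them recover the position of every vertex. For a general Robinsonian matrix the positions are not identifiable, which is why we use $\operatorname{err}$.

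Our proofs draw on several known ideas. Grothendieck's inequality was applied to the cut-norm in [2] and to community detection in [11]. Encoding an ordering by constraints on ordered pairs follows [16], and running Quicksort on a tournament follows [1]. The recursion in Section 4 is modeled on Tutte's decomposition into bridges [19].

## 2. Definitions, notations and background

Put $L=\lceil\log_2n\rceil+1$. We write $E_u$ for row $u$ of a matrix $E$, and $b(W)=\sum_{v\in W}b_v$ for a vector $b$. A symmetric matrix is *peaked* if each diagonal entry is a largest entry of its row. Robinsonian matrices are peaked.

### 2.1. The factorization norm

For a rectangular matrix $M$, let $\gamma_2(M)$ be the minimum of $\max_i\|x_i\|_2\cdot\max_j\|y_j\|_2$ over all representations $M_{ij}=\langle x_i,y_j\rangle$. This norm is submultiplicative under entrywise products. It does not increase when rows are deleted, repeated or negated.

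Let $\|\cdot\|_*$ be the dual norm. Both norms are representable by semidefinite programs, and Grothendieck's inequality gives (see [2])
$$\|E\|_\Box\le\|E\|_*\le8\|E\|_\Box .$$
If the columns of $M$ are indexed by $V$, put $\beta_u(E,M)=\max_i|\langle E_u,M_i\rangle|$. Choosing a maximizing signed row for each $u$ shows that
$$\sum_{u}\beta_u(E,M)\le 8\gamma_2(M)\,\|E\|_\Box .\tag{2.1}$$

Every prefix or suffix of an ordering is a disjoint union of at most $L$ dyadic intervals, and every vertex lies in $L$ of these intervals. Hence a matrix whose rows are indicators of prefixes and suffixes of one ordering has $\gamma_2\le L$.

### 2.2. Random partitions

**Lemma 2.1** ([5, 8]). *Given a pseudometric on at most $n$ points and $D>0$, one can sample in polynomial time a partition into sets of diameter at most $D$, such that any given closed ball of radius $s$ is split with probability at most $CLs/D$.*

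### 2.3. Tournaments and budgets

In a tournament $T$ on $V$, we say that $w$ *separates* $u$ and $v$ if $u\to w\to v$ or $v\to w\to u$. For a matrix $Q$ and $u\ne w$, define
$$c(u,w)=\sum_{t:\ w\text{ separates }u\text{ and }t}(Q_{ut}-Q_{wt})_+ .$$
A nonnegative vector $b$ is a *budget* for $(Q,T)$ if $c(u,w)\le b_u+b_w$ for all $u\neq w$. We regard orderings as transitive tournaments.

A call of *Quicksort* on $W\subseteq V$ picks a uniform pivot $p\in W$. It puts $\{v\in W:v\to p\}$ before $p$ and the remaining vertices after $p$, and recurses on these two children. On a transitive tournament it returns the corresponding ordering.

**Lemma 2.2.** *Let $Q$ be peaked and let $b$ be a budget for $(Q,T)$. The ordering $\sigma$ produced by Quicksort satisfies $\mathbb E\operatorname{err}(Q,\sigma)\le CL\,b(V)$.*

*Proof.* After adding a constant, we may assume $Q\ge0$. The *bounding pivots* $a,z$ of a call on $W$ are the earlier pivots placed immediately before and after $W$, when these exist. Thus $a\to v\to z$ for all $v\in W$.

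*Approximating one level set.* Fix $t$ and $0\le\lambda<Q_{tt}$, and let $S=\{u:Q_{ut}>\lambda\}$. Call $\{u,w\}$ *bad* if $u\in S$, $w\notin S$, and $w$ separates $u$ and $t$. If $w\notin S$ separates two members of $S$, then it forms a bad pair with one of them. Mark a vertex if it forms a bad pair with the pivot of a call containing it. Say that a call is *spoiled* if its pivot forms a bad pair with a bounding pivot.

We construct a $\sigma$-interval $I$. Follow the calls containing $t$ until a pivot $q\in S$ is chosen. Exclude all vertices left behind so far; those in $S$ are marked. Include $q$ and enter the right child. From now on the left bounding pivot $a$ lies in $S$, and we proceed according to the current pivot $p$.

- If $p\in S$, include $p$ and the left child, and enter the right child. Each included nonmember separates $a$ and $p$, so it is marked.
- If $p\notin S$, exclude $p$ and the right child, and enter the left child. Each excluded member is separated from $a$ by $p$, so it is marked unless the call is spoiled.

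Treat the left child of $q$ symmetrically. The vertex $t$ lies in no bad pair, so it can be excluded only at a spoiled call. In that case extend $I$ within that call to reach $t$. Now $t\in I$, and $|I\triangle S|$ is at most the number of marked vertices plus twice the total size of the spoiled calls. For $\lambda\ge Q_{tt}$, take $I=S=\emptyset$.

*Summing over level sets.* Let $k_\lambda=\sum_t|I\triangle S|$. The set of $(t,\lambda)$ for which $\{u,w\}$ is bad has measure $c(u,w)+c(w,u)\le2(b_u+b_w)$. Hence
$$\int_0^\infty k_\lambda\,d\lambda\le C\sum_{\text{calls}}\big(b(W)+|W|(b_p+b_a+b_z)\big).$$
Given $W$, the mean of $|W|b_p$ is $b(W)$. Each child of a call has expected size less than half that of the call. So, given $p$, the later calls bounded by $p$ have expected total size at most $2|W|$.

At most $2j+1$ vertices of a tournament have out-degree at most $j$, and likewise for in-degree. Thus, with probability at least $\frac12$, both children have size at most $\frac78|W|$. Each vertex therefore lies in at most $CL$ calls in expectation, and $\mathbb E\int k_\lambda\,d\lambda\le CL\,b(V)$.

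*Assembling a Robinson matrix.* Identify the vertices with their positions in $\sigma$, and fix $\lambda$. Write $[l(t),r(t)]$ for the interval of $t$, with $l(t)=t+1$ and $r(t)=t-1$ if it is empty. Put
$$F=\{(i,j):j\le r(i)\},\qquad F'=\{(i,j):i\ge l(j)\}.$$
Both sets contain all pairs with $j<i$. On the pairs with $j\ge i$, each differs from $\{Q>\lambda\}$ in at most $k_\lambda$ places.

Obtain $F''$ from $F'$ by replacing each row with the prefix of the same size. The rows of $F$ are prefixes, so $|F''\triangle F|\le|F'\triangle F|\le2k_\lambda$. The row sizes of $F'$ are nondecreasing, so the upper triangle of $F''$ defines a symmetric $0/1$ matrix $Z_\lambda\in\mathcal R_\sigma$. This matrix differs from the indicator of $\{Q>\lambda\}$ in at most $6k_\lambda$ entries. Hence $\int_0^\infty Z_\lambda\,d\lambda\in\mathcal R_\sigma$ is within $6\int k_\lambda\,d\lambda$ of $Q$. ∎

## 3. From cut-norm errors to $\ell^1$ errors

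In this section we replace $A$, without knowing any ordering, by a matrix that is close to Robinsonian in the $\ell^1$-norm. The underlying observation is that the difference of two rows of a Robinson matrix changes sign only once.

**Proposition 3.1.** *Given $A$, one can compute in deterministic polynomial time a peaked matrix $Q$ with the following property. For every ordering $\pi$ and every $R\in\mathcal R_\pi$, we have $\|A-Q\|_\Box\le C\|A-R\|_\Box$, and there is a budget $f$ for $(Q,\pi)$ such that $f(V)\le CL\|A-R\|_\Box$ and*
$$\big|\,\|Q_u-Q_w\|_1-\|R_u-R_w\|_1\big|\le f_u+f_w\qquad(u,w\in V).\tag{3.1}$$
*In particular, $\operatorname{err}(Q,\pi)\le CL^2\|A-R\|_\Box$.*

*Proof.* Consider the following convex program. Its variables are a peaked matrix $Q$, a vector $y\ge0$, and a matrix $S$ with one row $S_{uw}\in[-1,1]^V$ for each ordered pair $u\ne w$:
$$\begin{aligned}&\text{minimize}&& y(V)+L\|A-Q\|_*\\ &\text{subject to}&& \gamma_2(S)\le3L,\\ &&&\|Q_u-Q_w\|_1\le\langle A_u-A_w,S_{uw}\rangle+y_u+y_w .\end{aligned}$$

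Let $R\in\mathcal R_\pi$ and $u<_\pi w$. The function $t\mapsto R_{ut}-R_{wt}$ is nonnegative up to $u$, nonincreasing between $u$ and $w$, and nonpositive from $w$ on. So there is a vector $s_{uw}$, equal to $1$ on a prefix containing $u$ but not $w$, and to $-1$ elsewhere, such that
$$\langle R_u-R_w,s_{uw}\rangle=\|R_u-R_w\|_1 .$$
Put $s_{wu}=-s_{uw}$. The matrix $s$ with these rows has $\gamma_2(s)\le2L+1\le3L$. Thus $Q=R$, $S=s$, $y_u=\beta_u(A-R,s)$ is feasible. By (2.1), its value is at most $CL\|A-R\|_\Box$.

Now let $(Q,y,S)$ be optimal. Then $\|A-Q\|_\Box\le C\|A-R\|_\Box$. Define
$$f_u=y_u+\beta_u(A-R,S)+\beta_u(Q-R,s).$$
By (2.1), $f(V)\le CL\|A-R\|_\Box$. Moreover,
$$\begin{aligned}\|Q_u-Q_w\|_1&\le\langle R_u-R_w,S_{uw}\rangle+f_u+f_w\\&\le\|R_u-R_w\|_1+f_u+f_w\\&\le\langle Q_u-Q_w,s_{uw}\rangle+2f_u+2f_w .\end{aligned}$$
This gives (3.1). If $w$ lies between $u$ and $t$ in $\pi$, then $s_{uw}(t)=-1$. Therefore
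$$2c(u,w)\le\|Q_u-Q_w\|_1-\langle Q_u-Q_w,s_{uw}\rangle\le2f_u+2f_w,$$
so $f$ is a budget. The last assertion follows from Lemma 2.2.

It remains to address numerical accuracy. Scale $A$ to have integer entries. If $A$ is Robinsonian, take $Q=A$, which is part of a solution of value zero. Otherwise $\|A-R\|_\Box\ge\frac12$ for every Robinsonian $R$, so solving the program to additive accuracy $1$ suffices. ∎

## 4. Construction of the ordering and proof of Theorem 1.1

The main work of this section is the following result.

**Proposition 4.1.** *Given a rational peaked matrix $Q$ and $\Delta>0$ with $\Delta\ge\min_\pi\operatorname{err}(Q,\pi)$, one can sample in expected polynomial time a tournament $T$ such that $(Q,T)$ has a budget $B$ with $\mathbb E\,B(V)\le CL^7\Delta$.*

We may assume $Q\ge0$. Give $V\times[0,\infty)$ the product $\mu$ of counting and Lebesgue measure, and put
$$X_v=\{(t,\lambda):0\le\lambda<Q_{vt}\},\qquad m(u,v\,|\,w)=\mu\big((X_u\cap X_v)\setminus X_w\big).$$
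Since $Q$ is peaked, every point $(t,\lambda)$ of $\Omega=\bigcup_vX_v$ lies in $X_t$.

Fix an ordering $\pi$ and a nonnegative $R^\circ\in\mathcal R_\pi$ with $\|Q-R^\circ\|_1\le\Delta$. These are used only in the analysis. Define $X^\circ_v$ and $m^\circ$ from $R^\circ$ as above, and let $e^\circ_v=\mu(X_v\triangle X_v^\circ)$. Then $e^\circ(V)\le\Delta$.

### 4.1. A linear program

Let $N=C_0L$ for a sufficiently large integer constant $C_0$, and let $\Theta=\{2^i\Delta/n:0\le i<N\}$.

For $u\ne p$ and $\vartheta\in\Theta$, consider the set $\{(t,\lambda)\in X_u\setminus X_p:\lambda<Q_{up}\}$. Delete its points in increasing order of $\lambda$, until measure $2\vartheta$ has been deleted or nothing remains. Call the remainder $Y(u,p,\vartheta)$. Let $y_t(u,p,\vartheta)$ be the measure of its part with first coordinate $t$.

The variables of the program are:

- numbers $e_v\ge\Delta/n$ with $e(V)\le2\Delta$, and numbers $x_{up}\ge0$ with $\sum_ux_{up}\le e_p$;
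- a pseudometric $d\le1$ on ordered pairs of distinct vertices, which is invariant under reversing both pairs and has $d(uv,vu)=1$;
- a pseudometric $d_{w,\theta}$ on $V\setminus\{w\}$ for each $w\in V$ and $\theta\in\Theta$.

Write $d_w(u,v)=d(uw,vw)$ and, with $\max\emptyset=0$,
$$D_t(u,p,\vartheta)=\max\{d_{w,\theta}(u,t):\ \theta\le\vartheta,\ w\notin\{u,t\},\ m(u,w\,|\,p)\le\vartheta\}.$$
The constraints are
$$d_w(u,v)\le d_{w,\theta}(u,v)+e_w/\theta,\tag{P1}$$
$$\sum_{t\ne w}(Q_{ut}-Q_{wt})_+\,d_w(u,t)\le e_u+e_w,\tag{P2}$$
$$\big(m(u,v\,|\,w)-\theta\big)\,d_{w,\theta}(u,v)\le e_u+e_v,\tag{P3}$$
$$\sum_t\big(y_t(u,p,\vartheta)\,D_t(u,p,\vartheta)-x_{up}\big)_+\le2(e_u+e_p).\tag{P4}$$
With auxiliary variables for the maxima and positive parts, this is a linear program of polynomial size.

**Lemma 4.2.** *The program is feasible.*

*Proof.* Take $e_v=e_v^\circ+\Delta/n$ and $x_{up}=|Q_{up}-R^\circ_{up}|$. Let $d$ indicate that two pairs have different orientations in $\pi$. Let $d_{w,\theta}(u,v)$ indicate that $w$ lies between $u$ and $v$ and that $e_w\le\theta$.

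Constraint (P1) is clear. Constraint (P2) holds because $R^\circ_{ut}\le R^\circ_{wt}$ when $w$ lies between $u$ and $t$. Constraint (P3) holds because $X_u^\circ\cap X_v^\circ\subseteq X_w^\circ$ when $w$ lies between $u$ and $v$.

For (P4), consider the points $(t,\lambda)\in Y(u,p,\vartheta)$ with $D_t=1$. Those with $\lambda\ge R^\circ_{up}$ have measure at most $x_{up}$ for each $t$. Those outside $X_u^\circ\setminus X_p^\circ$ have total measure at most $e_u+e_p$.

Let $(t,\lambda)$ be any remaining point, and let $w$ witness $D_t=1$. We claim that every $(s,\lambda')\in X_u^\circ\setminus X_p^\circ$ with $\lambda'\le\lambda$ lies in $X_w^\circ$. In each level graph $\{R^\circ>\lambda'\}$, the neighbours of $u$ on one side of $u$ form a clique, with loops. Since $\lambda<R^\circ_{up}$, it follows that $s$ and $t$ both lie on the side of $u$ opposite to $p$. The vertex $w$ lies between $u$ and $t$, so at level $\lambda'$ it is also a neighbour of $u$ on that side. Hence $R^\circ_{ws}>\lambda'$, as claimed.

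The claim gives
$$\mu\{(s,\lambda')\in X_u\setminus X_p:\lambda'\le\lambda\}\le m(u,w\,|\,p)+e_w+e_u+e_p\le2\vartheta+e_u+e_p .$$
By the definition of $Y$, the remaining points therefore have measure at most $e_u+e_p$. ∎

From now on, fix any feasible solution. The triangle inequality and (P2) give
$$m(u,v\,|\,w)\,d_w(u,v)\le e_u+e_v+2e_w.\tag{4.1}$$
The path $uv,\,wv,\,wu,\,vu$ shows that, for distinct $u,v,w$,
$$d_u(v,w)+d_v(u,w)+d_w(u,v)\ge1.\tag{4.2}$$

### 4.2. The tournament

Let $h=1/(1000L)$ and $\delta=1/(48N)$. The tournament is built recursively.

A *cell* consists of a set $U\subseteq V$ and an ordered pair $\phi$ of distinct vertices of $V$, called its *frame*. The set $U$ may contain a *left terminal* $a$ and a *right terminal* $z$; its other vertices form the set $W$. Terms involving an absent terminal are omitted. At depth $j$ we put $\eta=\frac1{100}+2hj$, and we maintain
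$$d(av,\phi)\le\eta\quad(v\in U\setminus\{a\}),\qquad d(vz,\phi)\le\eta\quad(v\in U\setminus\{z\}).\tag{4.3}$$

The root has $U=W=V$ and an arbitrary frame. Each cell returns a tournament on $U$ in which $a$ is a source and $z$ is a sink. This is trivial if $W=\emptyset$. Otherwise we perform the four steps below. We will see that $|W|$ shrinks by a factor of at most $0.925$ at each depth. Inductively, then, $j\le9L$ and $\eta+2h\le\frac1{20}$.

**Step 1: the pivot.** If $|W|\ge3$, call $p\in W$ *admissible* if $e_p\le20e(W)/|W|$ and the average of $d_p$ over pairs of distinct vertices of $W\setminus\{p\}$ is at least $\frac14$. By (4.2), at least $\frac19$ of the vertices satisfy the second condition. So at least $\frac1{20}$ of them are admissible. If $|W|\le2$, all vertices of $W$ are admissible.

Choose a uniform admissible $p$, and put $e_*=e_p+e_a+e_z$.

**Step 2: clusters and parts.** On $U\setminus\{p\}$ consider the pseudometric
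$$\bar d(u,v)=\min\{d(up,vp),\,d(up,pv)\}.$$
Choose $\eta'$ uniformly in $[\eta+h,\eta+2h]$. The *central cluster* consists of the vertices with $d(vp,\phi)\le\eta'$, called *left*, and those with $d(pv,\phi)\le\eta'$, called *right*. Its frame is $\phi$. By (4.3), it contains $a$ as a left vertex and $z$ as a right vertex.

Use Lemma 2.1 to partition the other vertices into *clusters* of $\bar d$-diameter at most $\frac1{100}$. In each of these pick a vertex $v_0$, and take $v_0p$ as the frame. Call a vertex $v$ of the cluster *left* if $d(vp,v_0p)\le\frac1{100}$. Otherwise $d(pv,v_0p)\le\frac1{100}$, and we call it *right*.

The left vertices of a cluster form a *part*, and so do its right vertices. Each nonempty part $K$ gives a child cell $K\cup\{p\}$ with the frame of its cluster. The child keeps any terminal in $K$. Its new terminal is $p$, which is the right terminal for a left part and the left terminal for a right part. The children satisfy (4.3).

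A part has $d_p$-diameter at most $\frac1{10}$. If $|W|\ge3$ and the part contains a fraction $q$ of $W\setminus\{p\}$, admissibility gives $\frac14\le\frac1{10}+2(1-q)$. Thus $|K\cap W|\le0.925|W|$. This bound is clear when $|W|\le2$.

Let $\rho_v$ be the minimum of $h$ and the $\bar d$-distance from $v$ to the other clusters. The function $v\mapsto\min\{d(vp,\phi),d(pv,\phi)\}$ is $1$-Lipschitz for $\bar d$. Together with Lemma 2.1, this gives $\mathbb P(\rho_v<s)\le C_1Ls$ for an absolute constant $C_1$.

Repeat Step 2 until $\rho_v\ge1/(2C_1Ln)$ for all $v$. Each trial succeeds with probability at least $\frac12$, and integrating the tail bound gives
$$\mathbb E(1/\rho_v)\le CL^2.\tag{4.4}$$

Put $g_v=(e_v+e_*)/\rho_v$. If $u$ and $v$ lie in different parts, then $d_p(u,v)\ge\max\{\rho_u,\rho_v\}$. By (4.1), such pairs satisfy
$$m(u,v\,|\,p)\le g_u+g_v.\tag{4.5}$$
Let $\theta_v$ be the least element of $\Theta$ that is at least $g_v/\delta$. It exists when $C_0$ is large, and $\theta_v\le2g_v/\delta$.

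**Step 3: groups and blocks.** Choose $\xi$ uniformly in $[0,1]$. Round $\rho_v$ down to a number $\hat\rho_v$ of the form $2^{i+\xi}$ with $i\in\mathbb Z$. Split each part into *groups* on which $\hat\rho$ is constant.

For a group $Z$ and $\theta\in\Theta$, define a pseudometric on $Z$ by
$$d^{Z,\theta}(u,v)=\max\{d_{w,\theta}(u,v):\ w\in U\setminus\{p\}\text{ is outside the cluster of }Z,\ \theta_w=\theta\}.$$
Apply Lemma 2.1 with diameter $\delta\hat\rho$, and call the result the *$\theta$-partition* of $Z$. Let $\mathcal P_\theta$ be the partition of $U\setminus\{p\}$ obtained by taking, in each group, the common refinement of its $\theta'$-partitions for $\theta'\le\theta$. Write $\mathcal P_\theta(u)$ for the block containing $u$.

Let $\kappa_u$ be the minimum of $1$ and all the following ratios:

- $d_p(u,t)/\rho_u$, for $t$ in the part of $u$ but in another group;
- $d^{Z,\theta}(u,t)/\rho_u$, for $\theta\in\Theta$ and $t$ in the group $Z$ of $u$ but split from $u$ by the $\theta$-partition.

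Within a part we have $|\rho_u-\rho_t|\le d_p(u,t)$. The random rounding and Lemma 2.1 therefore give $\mathbb P(\kappa_u<s)\le Cs+CNLs/\delta\le C_2L^3s$.

Repeat Step 3 until $\kappa_u\ge1/(2C_2L^3n)$ for all $u$. This conditioning at most doubles any probability. Given Steps 1 and 2, we obtain
$$\mathbb E(1/\kappa_u)\le CL^4.\tag{4.6}$$

**Step 4: the arcs.** On each $K\cup\{p\}$ use the tournament returned by the child. Direct all arcs between left and right vertices from left to right.

It remains to orient the pairs $uw$ whose vertices are on the same side but in different clusters. Form a graph on these ordered pairs, with the following edges, called *moves*:
$$uw\sim u'w\ \text{ if }u'\in\mathcal P_{\theta_w}(u),\qquad uw\sim uw'\ \text{ if }w'\in\mathcal P_{\theta_u}(w).$$
The number $r=\max\{\hat\rho_u,\hat\rho_w\}\le h$ is constant on each component. Reversing the pairs of a component gives a different component.

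**Lemma 4.3.** *Every component has $d$-diameter at most $r/4$.*

*Proof.* By (P1), a move $uw\sim u'w$ has length at most
$$d_{w,\theta_w}(u,u')+e_w/\theta_w\le\delta\hat\rho_u+\delta\rho_w\le3\delta r.$$
The other kind of move is symmetric. So it suffices to join any two pairs in a component by at most $4N$ moves.

Call $uw$ *stable* if no move decreases $\theta_u$ or $\theta_w$. From any pair we reach a stable pair in at most $2(N-1)$ moves. If $uw$ is stable, every pair $u'w'$ in $\mathcal P_{\theta_w}(u)\times\mathcal P_{\theta_u}(w)$ has $\theta_{u'}\ge\theta_u$ and $\theta_{w'}\ge\theta_w$. The partitions become finer as $\theta$ grows, so this product is closed under moves. It thus contains the component.

If $u'w'$ is another stable pair in the component, the same argument gives $\theta_u\ge\theta_{u'}$, so $\theta_{u'}=\theta_u$. Hence $uw\sim u'w\sim u'w'$. ∎

Call $uw$ *forced* if one of the following holds:

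- **(F1)** $d(uw,\phi)\le\eta+h/4$;
- **(F2)** $u,w$ are left and $d(uw,up)\le r/4$, or they are right and $d(uw,pw)\le r/4$.

**Lemma 4.4.** *A component and its reverse cannot both contain a forced pair.*

*Proof.* Suppose that $uw$ and $u'w'$ lie in one component, and that $uw$ and $w'u'$ are forced. We treat left vertices; the other case is its mirror image. We use Lemma 4.3 in each of the following cases.

If both pairs satisfy (F1), then $\phi$ is within $2\eta+h<1$ of its reverse, which is impossible.

If both satisfy (F2), then $d(up,pw')\le3r/4$. But $u$ and $w'$ lie in different clusters, so $\bar d(u,w')\ge r$.

Otherwise, by symmetry, $uw$ satisfies (F1) and $w'u'$ satisfies (F2). Then $d(pw',\phi)\le\eta+3h/4<\eta'$. So $w'$ is a right vertex, again a contradiction. ∎

From each two mutually reverse components, select one that contains all their forced pairs. Set $u\to w$ for every $uw$ in it. By (4.3) and (F1), $a$ is a source and $z$ is a sink. This completes the construction.

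We record one consequence. If $v,w$ lie in different parts and $w$ separates $v$ and $p$, then $v,w$ are on the same side, and the reverse of their arc is not forced. By (F2),
$$d_w(v,p)>\tfrac18\max\{\rho_v,\rho_w\}.\tag{4.7}$$

### 4.3. A budget for the tournament

We first note a property of $R^\circ$.

**Lemma 4.5.** *For all $u,p$ and $x\ge0$,*
$$\sum_{t\ne u:\ m^\circ(u,t|p)\le x}(Q_{ut}-Q_{pt})_+\le2x+e_u^\circ+e_p^\circ .$$

*Proof.* Among the indices of the sum on one side of $u$ in $\pi$, let $t_0$ be the nearest to $u$. Every index $t$ on that side has $R^\circ_{t_0t}\ge R^\circ_{ut}$. So the sum of $(R^\circ_{ut}-R^\circ_{pt})_+$ over these indices is at most $m^\circ(u,t_0\,|\,p)\le x$. Add the two sides, and replace $R^\circ$ by $Q$. ∎

For the analysis, attach to each cell a set $\Omega_U\subseteq\Omega$ and a map $\tau:\Omega_U\to U$. At the root, $\Omega_V=\Omega$ and $\tau(t,\lambda)=t$. The child $K\cup\{p\}$ keeps every point $\omega$ with $\tau(\omega)\in K$, with the same value of $\tau$. It also keeps the other points of $\Omega_U\cap X_p$, and resets their value to $p$.

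Thus always $\omega\in X_{\tau(\omega)}$, and $\tau(\omega)$ is either a terminal or the first coordinate of $\omega$. Define
$$c_U(u,w)=\mu\{\omega\in(\Omega_U\cap X_u)\setminus X_w:\ w\text{ separates }u\text{ and }\tau(\omega)\}.$$
At the root this is $c(u,w)$.

If $\tau(t,\lambda)=a$, we can bound $d_w(u,a)$ by $d_w(u,t)+d_w(a,t)$, and similarly for $z$. So (P2) gives, for $w\in W$ and $u\in U\setminus\{w\}$,
$$\int_{(\Omega_U\cap X_u)\setminus X_w}d_w(u,\tau(\omega))\,d\mu\le e_u+3e_w+e_a+e_z.\tag{4.8}$$

**Lemma 4.6.** *In each cell there are numbers $b_v\ge0$, $v\in U$, such that for all $w\in W$ and $u\in U\setminus\{w\}$,*
$$c_U(u,w)\le b_u+b_w+c_{K\cup\{p\}}(u',w).$$
*Here $K$ is the part of $w$, and $u'=u$ if $u\in K$, while $u'=p$ otherwise. The last term is omitted when $w=p$. Moreover, conditionally on the cell,*
$$\mathbb E\big[b(W)+|W|(b_a+b_z)\big]\le CL^6\big(e(W)+|W|(e_a+e_z)\big)+Ce^\circ(W).\tag{4.9}$$

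*Proof.* Consider the points $\omega$ counted by $c_U(u,w)$ but not by $c_{K\cup\{p\}}(u',w)$. Write $t=\tau(\omega)$. We bound their measure in four cases.

**Case 1: $\omega\in X_p$.** Then $w\ne p$, and the child $K\cup\{p\}$ keeps $\omega$. Replacing those of $u,t$ that lie outside $K$ by $p$ destroys their separation by $w$. So $w$ separates $p$ from one of $u,t$ that lies in another part.

If this vertex is $u$, then (4.7) and (4.1) bound the measure by $m(u,p\,|\,w)\le16(g_u+g_w)$. If it is $t$, then (4.7), and (4.8) with $p$ in place of $u$, bound the measure by $24g_w$.

In the remaining cases $\omega\notin X_p$, so $u,t\ne p$.

**Case 2: $u$ and $t$ lie in different parts.** Then $d_p(u,t)\ge\rho_u$. By (4.8), with $p$ in place of $w$, the measure is at most $3g_u$.

Suppose from now on that $u$ and $t$ lie in the same part. This part does not contain $w$, since otherwise the child would count $\omega$. As $w$ separates $u$ and $t$, it lies on their side and in another cluster.

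**Case 3: one of $u,t$ is a terminal.** By symmetry, $\{u,t\}=\{a,v\}$ and $a\to w\to v$. The pair $vw$ fails (F1), so (4.3) gives $d_w(u,t)>h/4$. By (4.8), the measure is at most $12(g_u+g_w)$.

**Case 4: $u,t\in W$.** Now $\omega=(t,\lambda)$ for some $\lambda$. Since moves preserve orientation, $t\notin\mathcal P_{\theta_w}(u)$. Put
$$\zeta_v=g_v/\kappa_v+\theta_v+e_v^\circ+e_p^\circ .$$
We claim that
$$m^\circ(u,t\,|\,p)\le\zeta_u+\zeta_t+2\theta_w.\tag{4.10}$$

If $u,t$ lie in different groups, then $d_p(u,t)\ge\max\{\kappa_u\rho_u,\kappa_t\rho_t\}$. So (4.1) gives $m(u,t\,|\,p)\le g_u/\kappa_u+g_t/\kappa_t$.

Otherwise they are split by the $\theta$-partition for some $\theta\le\theta_w$. Then some $v$ in another cluster has $\theta_v=\theta$ and $d_{v,\theta}(u,t)\ge\max\{\kappa_u\rho_u,\kappa_t\rho_t\}$. By (P3) and (4.5),
$$m(u,t\,|\,p)\le m(u,t\,|\,v)+m(u,v\,|\,p)\le\theta+g_u/\kappa_u+g_t/\kappa_t+g_u+g_v .$$
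Here $g_u\le\theta_u$ and $g_v\le\theta$. Passing from $m$ to $m^\circ$ costs at most $e_u^\circ+e_t^\circ+e_p^\circ$, which proves (4.10).

Let $\zeta=\max\{\zeta_u,\zeta_w\}$. The points of Case 4 are covered by three classes.

*(a) Points with $\zeta_t\le\zeta$.* Here $m^\circ(u,t\,|\,p)\le4\zeta$. By Lemma 4.5, their measure is at most $9\zeta$.

*(b) Points with $\zeta_t>\zeta$ and $\lambda\ge Q_{up}$.* Their measure is at most
$$s_u=\sum_{t\in W\setminus\{p,u\}:\ m^\circ(u,t|p)\le4\zeta_t}(Q_{tu}-Q_{pu})_+ .$$
Exchange the order of summation and apply Lemma 4.5 to each $t$. This gives $\sum_us_u\le9\sum_t\zeta_t$, where both sums run over $W\setminus\{p\}$.

*(c) Points with $\lambda<Q_{up}$.* Apart from measure at most $2\max\{\theta_u,\theta_w\}\le2\zeta$, these points lie in $Y(u,p,\max\{\theta_u,\theta_w\})$. The sets $Y(u,p,\vartheta)$ shrink as $\vartheta$ grows, so the rest has measure at most
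$$s_u'=\sum_{t\in H}(Q_{ut}-Q_{pt})_++\sum_{\theta\in\Theta}\ \sum_{t\in H_\theta}y_t\big(u,p,\max\{\theta,\theta_u\}\big).$$
Here $H$ is the set of $t\in W$ in the part of $u$ but outside its group $Z$. The set $H_\theta$ consists of the $t\in W\cap Z$ split from $u$ by the $\theta$-partition.

Condition on Steps 1 and 2, and consider one trial of Step 3. We have $\mathbb P(t\in H)\le Cd_p(u,t)/\rho_u$. By (4.5), $d^{Z,\theta}(u,t)\le D_t(u,p,\max\{\theta,\theta_u\})$. Lemma 2.1 then gives
$$\mathbb P(t\in H_\theta)\le CL^2\,D_t\big(u,p,\max\{\theta,\theta_u\}\big)/\rho_u .$$
Repeating the step at most doubles these bounds. Hence (P2) and (P4) yield
$$\mathbb E\,s_u'\le CL^3\,\big(e_u+e_p+|W|x_{up}\big)/\rho_u .\tag{4.11}$$

To finish, put $b_v=C\zeta_v+s_v+s_v'$ for $v\in W\setminus\{p\}$, put $b_v=Cg_v$ for terminals, and put $b_p=0$. The four cases give the first assertion.

By (4.4), (4.6), (4.11) and $\sum_ux_{up}\le e_p$, the expectation in (4.9), conditioned also on $p$, is at most
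$$CL^6\big(e(W)+|W|e_*\big)+C\big(e^\circ(W)+|W|e_p^\circ\big).$$
Step 1 ensures $|W|e_p\le20e(W)$ and $\mathbb E\,|W|e_p^\circ\le20e^\circ(W)$. This proves (4.9). ∎

*Proof of Proposition 4.1.* Let $B_v$ be the sum of $b_v+b_a+b_z$ over the cells with $v\in W$. Iterate Lemma 4.6 along the cells with $w\in W$. At each stage the first argument is $u$ or a terminal, so $c(u,w)\le B_u+B_w$.

The sets $W$ at a fixed depth are disjoint, and the depth is at most $9L$. Hence
$$\sum_{\text{cells}}\big(e(W)+e^\circ(W)\big)\le CL\Delta .$$
A pivot becomes a terminal of every child of its cell. Afterwards, each cell passes it to only one child. Since $|W|$ decreases geometrically,
$$\sum_{\text{cells}}|W|(e_a+e_z)\le C\sum_{\text{cells}}|W|e_p\le C\sum_{\text{cells}}e(W).$$
Summing (4.9) now gives $\mathbb E\,B(V)\le CL^7\Delta$. There are polynomially many cells, and each is processed in expected polynomial time. ∎

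### 4.4. Proof of Theorem 1.1

Compute $Q$ by Proposition 3.1. We first find $\sigma$ with
$$\operatorname{err}(Q,\sigma)\le CL^8\min_\pi\operatorname{err}(Q,\pi).\tag{4.12}$$
If $Q$ is Robinsonian, use [18]. Otherwise, after scaling $Q$ to integers, the minimum lies between $\frac12$ and $\|Q\|_1$. Try every power of two $\Delta\in[\frac12,2\|Q\|_1]$ for which the linear program is feasible, and apply Quicksort to the resulting tournament.

One of these values lies between the minimum and twice the minimum. For that value, Proposition 4.1, Lemma 2.2 and Markov's inequality give (4.12) with probability at least $\frac12$. Since $\operatorname{err}(Q,\sigma)$ is computed by a linear program, we can repeat the procedure $j$ times and keep the best ordering. The failure probability is then at most $2^{-j}$; we take $j=n$.

Let $\widehat R\in\mathcal R_\sigma$ attain $\operatorname{err}(Q,\sigma)$, and let $R\in\mathcal R_\pi$ be any Robinsonian matrix. Proposition 3.1 and (4.12) give
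$$\|Q-\widehat R\|_1\le CL^{10}\|A-R\|_\Box,\qquad\|A-Q\|_\Box\le C\|A-R\|_\Box .$$
This proves (i).

For (ii), we find a budget for $(R,\sigma)$. Let $s_{uw}$ be the sign vectors of $R$ from Section 3. Let $M_{uw}$ be the indicator of those $t$ for which $s_{uw}(t)=1$ and $w$ lies strictly between $u$ and $t$ in $\sigma$. This set is the intersection of a prefix or suffix of $\pi$ with one of $\sigma$, so $\gamma_2(M)\le L^2$.

For the pair $(R,\sigma)$ we have $c(u,w)=\langle R_u-R_w,M_{uw}\rangle$, whereas $\langle\widehat R_u-\widehat R_w,M_{uw}\rangle\le0$. Hence
$$b_u=\beta_u(R-Q,M)+\|Q_u-\widehat R_u\|_1$$
is a budget. By (2.1), $b(V)\le CL^{10}\|A-R\|_\Box$. Lemma 2.2 gives (ii). ∎

*Proof of Corollary 1.2.* Let $A'$ be the adjacency matrix before the adversary acts. The diagonal contributes at most $n$ to $\|A'-P\|_\Box$. On any rectangle, the off-diagonal entries of $A'-P$ give a sum of independent centered variables bounded by $2$, with total variance at most $2Dn$.

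Bernstein's inequality and a union bound over the $4^n$ rectangles give $\|A'-P\|_\Box\le Cn\sqrt D$ with probability at least $1-e^{-n}$. The adversary adds at most $2\alpha Dn$. Now apply Theorem 1.1(ii). ∎

## 5. Labeling of large graphs

To prove Theorem 1.3, we order a sample and attach every vertex to a similar sampled vertex. Similarity is measured through (3.1). We attach vertices by perfect matchings, so that poorly placed sampled vertices do not attract too many others.

*Proof of Theorem 1.3.* Let $k=\lceil C_3\gamma^{-5}\rceil$ for a large constant $C_3$. If $n\le k$, use Theorem 1.1 with failure probability at most $\gamma$. So assume $n>k$.

Draw independent uniform vertices $u_1,\dots,u_k$. Apply Theorem 1.1 to the matrix $(A_{u_iu_j})$, and obtain an ordering $\sigma_0$ of $\{1,\dots,k\}$.

For each $v\in V$, form a second list of $k$ vertices. It has $v$ in a uniform position, and fresh uniform vertices elsewhere. Let $J_v$ be the concatenation of the two lists, and compute the matrix $Q$ of Proposition 3.1 for the submatrix of $A$ indexed by $J_v$. Find a perfect matching between the two lists that minimizes the sum of $\|Q_i-Q_j\|_1$, breaking ties by a fixed rule. Let $\psi(v)\in\{1,\dots,k\}$ be the partner of $v$.

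Finally, let $\sigma$ order $V$ by the position of $\psi(v)$ in $\sigma_0$. The expected running time is $n\cdot\mathrm{poly}(k)$.

For the analysis, fix $R$ and put $\varepsilon'=\|A-R\|_\Box/n^2+k^{-1/4}$. Submatrices of $R$ indexed by lists are Robinsonian. The first sampling lemma [15, Lemma 10.6] implies that, for a symmetric matrix with entries in $[-1,1]$, the expected normalized cut-norm of a $k$-vertex sample exceeds that of the matrix by at most $Ck^{-1/4}$.

By Theorem 1.1(ii), there is therefore $R'\in\mathcal R_{\sigma_0}$, with entries truncated to $[0,1]$, such that
$$\mathbb E\,\frac1{k^2}\sum_{i,j}|R_{u_iu_j}-R'_{ij}|\le C\varepsilon'\log^{11}k.\tag{5.1}$$

Let $v$ be uniform in $V$, and write $\bar v=u_{\psi(v)}$. Then $J=J_v$ is a list of independent uniform vertices, and the position of $v$ is uniform in its second half and independent of $J$. In particular, $\psi(v)$ is uniform given the first list.

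Write $D_J(x,y)$ and $D_V(x,y)$ for the averages of $|R_{xt}-R_{yt}|$ over $t\in J$ and $t\in V$. Each column of $R$ has variation at most $2$ along a Robinson ordering. So matching the two lists in that order has average $D_J$-cost at most $2/k$ times the largest difference between their counts on a prefix. By the Dvoretzky–Kiefer–Wolfowitz inequality, this difference has mean $O(\sqrt k)$. Comparing our matching with this one through (3.1) gives
$$\mathbb E\,D_J(v,\bar v)\le C\varepsilon'\log k.\tag{5.2}$$
By Hoeffding's inequality, the maximum of $|D_J-D_V|$ over pairs from $J$ has mean $O(\sqrt{\log k/k})$. Thus (5.2) also holds for $D_V$.

The matrix $(R'_{\psi(v)\psi(w)})_{v,w\in V}$ belongs to $\mathcal R_\sigma$, and
$$|R_{vw}-R'_{\psi(v)\psi(w)}|\le|R_{vw}-R_{\bar vw}|+|R_{\bar vw}-R_{\bar v\bar w}|+|R_{\bar v\bar w}-R'_{\psi(v)\psi(w)}| .$$
Let $v,w$ be independent and uniform. At a cost of $O(1/n)$, for the event $v=w$, we may treat their second lists as independent. The three terms then have means at most $\mathbb E D_V(v,\bar v)$, $2\,\mathbb E D_{J_w}(w,\bar w)$ and the bound in (5.1), respectively.

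Hence $\mathbb E\operatorname{err}(R,\sigma)/n^2\le C\varepsilon'\log^{11}k$. The choice of $k$ completes the proof. ∎

## 6. A logarithmic lower bound

*Proof of Theorem 1.4.* Let $V$ consist of the binary strings $(x_1,y_1,\dots,x_k,y_k)$. For $1\le j\le k$, call a set a *$j$-block* if it is obtained by fixing the first $2j-2$ coordinates. A $j$-block has $4s$ elements, where $s=4^{k-j}$. It has two *$x$-halves*, given by the value of $x_j$, and two *$y$-halves*, given by the value of $y_j$.

Let $P_j$ be the matrix that averages over the $x$-halves of the $j$-blocks, and let $P_j'$ average over their $y$-halves. Put
$$R=\sum_{j=1}^kP_j,\qquad R'=\sum_{j=1}^kP_j' .$$
Each of these matrices is Robinson in a suitable lexicographic ordering.

The matrix $P_j-P_j'$ is the difference of the orthogonal projections onto the spaces $\{(-1)^{x_j}f\}$ and $\{(-1)^{y_j}f\}$, where $f$ ranges over functions of the first $2j-2$ coordinates. These $2k$ spaces are mutually orthogonal. So $R-R'$ has operator norm $1$, and $\|R-R'\|_\Box\le n$.

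Fix $\sigma$ and a $j$-block. We claim that one of its four halves differs from every $\sigma$-interval in at least $s/4$ vertices. Otherwise we could approximate all four halves by intervals with fewer than $s$ errors in total. For each value of $(x_j,y_j)$, we could then pick a vertex of the block on which all four intervals are correct. Among these four vertices, the four pairs forming a cycle would all be consecutive, which is impossible in a linear order.

For $\lambda$ in an interval of length $1/(2s)$, the set $\{u:R_{tu}>\lambda\}$ is the $x$-half containing $t$ in its $j$-block. These ranges of $\lambda$ are disjoint for different $j$. The same holds for $R'$ and the $y$-halves.

For a matrix in $\mathcal R_\sigma$, the corresponding level sets are $\sigma$-intervals. Each half occurs in $2s$ rows. Integrating over $\lambda$, we see that every $j$-block contributes at least $s/4$ to $\operatorname{err}(R,\sigma)+\operatorname{err}(R',\sigma)$. There are $n/(4s)$ blocks for each $j$, so the sum is at least $nk/16=\frac1{32}n\log_2n$. ∎

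## 7. Conclusions and further work

We have shown that closeness to the Robinson property in cut-norm is enough to find a good labeling efficiently, with error linear in that distance up to logarithmic factors. This supplies the labelings that the recognition theorems of [7, 9, 10] take as given.

We have not determined the best power of the logarithm. For Theorem 1.1(ii) it lies between $1$ and $11$. Theorem 1.4 does not apply to part (i), and it remains open whether the nearest Robinsonian matrix in cut-norm can be approximated within a constant factor. The convex programs used here are large, so a practical algorithm with a comparable guarantee would also be of interest.

## References

[1] N. Ailon, M. Charikar, A. Newman, Aggregating inconsistent information: ranking and clustering, *J. ACM* 55 (2008).

[2] N. Alon, A. Naor, Approximating the cut-norm via Grothendieck's inequality, *SIAM J. Comput.* 35 (2006).

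[3] J.-P. Barthélemy, F. Brucker, NP-hard approximation problems in overlapping clustering, *J. Classification* 18 (2001).

[4] C. Berenfeld, A. Carpentier, N. Verzelen, Seriation of Toeplitz and latent position matrices: optimal rates and computational trade-offs, preprint (2024).

[5] G. Calinescu, H. Karloff, Y. Rabani, Approximation algorithms for the 0-extension problem, *SIAM J. Comput.* 34 (2004).

[6] V. Chepoi, M. Seston, Seriation in the presence of errors: a factor 16 approximation algorithm for $l_\infty$-fitting Robinson structures to distances, *Algorithmica* 59 (2011).

[7] H. Chuangpishit, M. Ghandehari, M. Hurshman, J. Janssen, N. Kalyaniwalla, Linear embeddings of graphs and graph limits, *J. Combin. Theory Ser. B* 113 (2015).

[8] J. Fakcharoenphol, S. Rao, K. Talwar, A tight bound on approximating arbitrary metrics by tree metrics, *J. Comput. System Sci.* 69 (2004).

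[9] M. Ghandehari, J. Janssen, Graph sequences sampled from Robinson graphons, *European J. Combin.* 116 (2024).

[10] M. Ghandehari, T. Mishura, Robust recovery of Robinson property in $L^p$-graphons: a cut-norm approach, arXiv:2303.16598.

[11] O. Guédon, R. Vershynin, Community detection in sparse networks via Grothendieck's inequality, *Probab. Theory Related Fields* 165 (2016).

[12] Y. Issartel, C. Giraud, N. Verzelen, Minimax optimal seriation in polynomial time, arXiv:2405.08747.

[13] J. Janssen, N. Lin, A. Smith, Convergence rates of ordering, testing and estimation procedures for graphons with fast boundary decay rates, arXiv:2605.27172.

[14] J. Janssen, A. Smith, Reconstruction of line-embeddings of graphons, arXiv:2007.06444.

[15] L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.

[16] R. M. McConnell, A certifying algorithm for the consecutive-ones property, *Proc. SODA* (2004).

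[17] A. Natik, A. Smith, Consistency of spectral seriation, arXiv:2112.04408.

[18] P. Préa, D. Fortin, An optimal algorithm to recognize Robinsonian dissimilarities, *J. Classification* 31 (2014).

[19] W. T. Tutte, An algorithm for determining whether a given binary matroid is graphic, *Proc. Amer. Math. Soc.* 11 (1960).
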